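\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}

\begin{document}

\title{The lottery problem for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L(n,k,p)$ be the least number of $k$-subsets of an $n$-set such that
every $p$-subset meets one of them in at least two points. The problem of
finding $L(n,k,p)$ goes back to Hanani, Ornstein and S\'os.

Sharpening a bound of F\"uredi, Sz\'ekely and Zubor, we determine $L(n,k,p)$
for all $k\geq3$, $p\geq2$ and all sufficiently large $n$. With $r=p-1$,
\[
L(n,k,p)=\frac{n}{rk}\left\lceil\frac{n-r}{k-1}\right\rceil+c(n),
\]
where $c(n)$ has period $rk(k-1)$ and is given by an explicit minimization
whose size does not depend on $n$.

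The usual construction is a union of $r$ disjoint covering designs. We show
that it is optimal for $k=3,4,6$, every $p$ and all large $n$. For $k=5$ and
for every $k\geq111$, there is a $p$ for which it fails to be optimal
infinitely often.
\end{abstract}

\section{Introduction}

Throughout, $k\geq3$ and $p\geq2$ are fixed, and we set $q=k-1$ and $r=p-1$.
The words ``large $n$'' and the constants in $O(\cdot)$ refer to these fixed
parameters. The closed neighborhood of a vertex $x$ of a graph is denoted by
$N[x]$.

A \emph{lottery} on an $n$-set $V$ is a family of $k$-subsets of $V$, called
\emph{tickets}, such that every $p$-subset of $V$ has at least two points in
some ticket. Let $L(n)=L(n,k,p)$ be the least size of a lottery. For $p=2$
this is the covering number $C(n)$, the least number of $k$-sets covering all
pairs of an $n$-set. Call $(v_1,\dots,v_r)$ a \emph{splitting} of $n$ if
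$v_1,\dots,v_r\geq k$ are integers with sum $n$. Dividing $V$ into $r$ parts
and covering the pairs of each part separately, we get
\begin{equation}
L(n)\leq P(n):=\min\sum_{i=1}^{r}C(v_i),\label{upper}
\end{equation}
the minimum being over all splittings.

In 1964 Hanani, Ornstein and S\'os \cite{HOS} gave the asymptotically sharp
bound $L(n)\geq n(n-r)/(rkq)$. F\"uredi, Sz\'ekely and Zubor \cite{FSZ}
improved it to
\begin{equation}
L(n)\geq\frac1k\min_{v_1+\dots+v_r=n}\ \sum_{i=1}^{r}v_i
\left\lceil\frac{v_i-1}{q}\right\rceil.\label{lower}
\end{equation}
The covering number $C(n)$ is known for large $n$ by the work of Caro and
Yuster \cite{CY} and of Chee, Colbourn, Ling and Wilson \cite{CCLW}. It
follows that for large $n$ the bounds (\ref{upper}) and (\ref{lower}) differ
by at most $r(k+1)/k$. For $p\geq3$, exact values are known when $k=p=3$
(see Brouwer \cite{Bro}) and in many particular cases (see \cite{BvR},
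\cite{CS} and \cite{FSZ}). To our knowledge, the exact value for general $k$
and $p$ has remained open, even for large $n$.

Here we close the gap for all $k$, $p$ and large $n$. In Section \ref{greedy}
we show that a smallest lottery covers all pairs inside $r$ nearly equal
parts, and that only a bounded number of its tickets meet more than one part.
In Section \ref{exact} this yields an exact formula for $L(n)$. The formula
involves a finite minimization over the tickets that meet several parts, and
in Section \ref{small} we carry this out for $k\leq6$. In particular,
$L(n)=P(n)$ for $k=3,4,6$. In Section \ref{fail} we show that such tickets
cannot be dispensed with when $k=5$ or $k\geq111$.

Our constructions use a decomposition theorem for dense graphs, so we obtain
no useful bound on how large $n$ must be.

\subsection{Preliminary remarks}

For an integer $v\geq k$ put
\[
b(v)=\left\lceil\frac{v-1}{q}\right\rceil,\qquad e(v)=qb(v)-(v-1),
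\]
\[
S(v)=\left\lceil\frac{vb(v)}{k}\right\rceil,\qquad\rho(v)=kS(v)-vb(v).
\]
We omit the argument $v$ when it is clear. Thus $0\leq e<q$, $0\leq\rho<k$,
and $C(v)\geq S(v)$ is Sch\"onheim's bound. Since $v=1+qb-e$,
\begin{equation}
vb=kb^2-b(b-1+e),\qquad\rho\equiv b(b-1+e)\pmod k.\label{rho}
\end{equation}

We need covering numbers in which a few pairs are exempt. For a graph
$\Lambda$ on $v$ points, let $C(v,\Lambda)$ be the least number of $k$-subsets
of these points covering every pair that is not an edge of $\Lambda$. Write
$\lambda_x$ for the degree of $x$ in $\Lambda$, and $\xi_x$ for the remainder
of $\lambda_x+e$ modulo $q$. Set
\[
\eta=\sum_x\left\lfloor\frac{\lambda_x+e}{q}\right\rfloor,\qquad
S(v,\Lambda)=\left\lceil\frac{vb-\eta}{k}\right\rceil,\qquad
\rho'=kS(v,\Lambda)-(vb-\eta).
\]
Call $(v,\Lambda)$ \emph{singular} if $e=0$ and either
\[
\rho'=0\ \text{ and }\ 2\max_x\xi_x>\sum_x\xi_x,\qquad\text{or}\qquad
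\rho'=1\ \text{ and }\ \sum_x\xi_x<q.
\]

The next lemma extends the formula of \cite{CY} and \cite{CCLW}, which is the
case where $\Lambda$ has no edges. Its proof follows the method of \cite{CY}.
We use Gustavsson's theorem, for which see Barber, K\"uhn, Lo and Osthus
\cite{BKLO}: \emph{there is $\varepsilon=\varepsilon(k)>0$ such that every
graph of sufficiently large order $v$ and minimum degree at least
$(1-\varepsilon)v$, with all degrees divisible by $k-1$ and size divisible by
$\binom k2$, has an edge decomposition into copies of $K_k$.}

\begin{lemma}
\label{cover}If $\Lambda$ has $O(1)$ edges and $v$ is large, then
$C(v,\Lambda)=S(v,\Lambda)+1$ when $(v,\Lambda)$ is singular, and
$C(v,\Lambda)=S(v,\Lambda)$ otherwise.
\end{lemma}

\begin{proof}
Take a covering by $t$ sets, of which $t_x$ contain $x$. Then
\[
t_x\geq\left\lceil\frac{v-1-\lambda_x}{q}\right\rceil
=b-\left\lfloor\frac{\lambda_x+e}{q}\right\rfloor=:t_x^0,
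\]
and summing over $x$ gives $t\geq S(v,\Lambda)$. List the covered pairs with
multiplicity and delete one copy of each edge of $K_v-\Lambda$. What remains
is a loopless multigraph with degrees
\begin{equation}
qt_x-(v-1-\lambda_x)=\xi_x+q(t_x-t_x^0).\label{excess}
\end{equation}
If $t=S(v,\Lambda)$, then $\sum_x(t_x-t_x^0)=\rho'$. In the singular case one
of the degrees (\ref{excess}) would then exceed the sum of the others, which
is impossible. This proves the lower bound.

Now let $t$ be the asserted value, and put $j=kt-\sum_xt_x^0$. Thus
$j=\rho'+k$ in the singular case and $j=\rho'$ otherwise. Set $t_x=t_x^0+1$ at
$j$ isolated points of $\Lambda$, and $t_x=t_x^0$ elsewhere. The numbers
(\ref{excess}) are less than $2q$, and their sum
$qkt-v(v-1)+\sum_x\lambda_x$ is even. None of them exceeds half the sum.
Indeed, if $e>0$, all but $O(1)$ of them are positive. If $e=0$ and $j\geq2$,
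the largest value is $q$ and it occurs at least twice. If $e=0$ and $j\leq1$,
this is what nonsingularity says. By the standard criterion for degree
sequences, they are the degrees of a loopless multigraph $X$.

The multigraph $(K_v-\Lambda)+X$ has degrees $qt_x$ and size $t\binom k2$.
Extend the edges of $X$, one at a time, to copies of $K_k$ whose other edges
are unused edges of $K_v-\Lambda$. Each time, take the $k-2$ new points among
those that have served as new points at most $2kq$ times. Since $X$ has fewer
than $qv$ edges, at least $v/2$ points qualify. Every point stays in $O(1)$
used edges, so the extension is always possible. The edges left over form a
simple graph of minimum degree $v-O(1)$ satisfying both divisibility
conditions. Gustavsson's theorem completes a covering by $t$ sets.
\end{proof}

In particular, for large $v$ we have $C(v)=S(v)$, unless $e=0$ and $\rho=1$,
when $C(v)=S(v)+1$. By (\ref{rho}) the exception requires
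$b^2-b-1\equiv0\pmod k$. In every case
\begin{equation}
vb\leq kC(v)\leq vb+k+1.\label{crude}
\end{equation}

\section{A greedy partition}\label{greedy}

Put $m=n/r$, and let $E$ be the remainder of $r-n$ modulo $q$. Call a
splitting of $n$ \emph{admissible} if
\[
\sum_{i=1}^{r}e(v_i)=E\qquad\text{and}\qquad|v_i-m|\leq3k\sqrt r
\quad\text{for all }i.
\]
There are $O(1)$ admissible splittings. We first show that no others can
compete with (\ref{upper}).

\begin{lemma}
\label{split}Let $n$ be large, and let $u_1,\dots,u_r$,
$\beta_1,\dots,\beta_r$ and $w$ be nonnegative integers such that
\[
\sum_iu_i=n,\qquad u_i\leq1+q\beta_i,\qquad\sum_iu_i\beta_i+w\leq kP(n).
\]
Then $(u_1,\dots,u_r)$ is admissible, $\beta_i=b(u_i)$ for all $i$, and
$qw\leq4rk^2$.
\end{lemma}

\begin{proof}
Choose integers $b_1\geq\dots\geq b_r\geq b_1-1$ with sum $(n-r+E)/q$. Put
$v_1=1+qb_1-E$ and $v_i=1+qb_i$ for $i>1$. This is a splitting of $n$ with
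$b(v_i)=b_i$ and $|v_i-m|\leq q$. By (\ref{crude}),
\[
qkP(n)\leq\sum_iv_i(v_i-1)+Ev_1+(k^2-1)r\leq rm^2-n+Em+3rk^2.
\]
Put $f_i=1+q\beta_i-u_i\geq0$. Since $qu_i\beta_i=u_i(u_i-1+f_i)$, the
hypothesis gives
\begin{equation}
\sum_i(u_i-m)^2+\sum_if_iu_i+qw\leq Em+3rk^2.\label{squares}
\end{equation}
Hence $u_i=m+O(\sqrt n)$, and then $\sum_if_i\leq E+o(1)$. As
$\sum_if_i\equiv r-n\pmod q$, we get $\sum_if_i=E$. In particular $f_i<q$, so
$\beta_i=b(u_i)$ and $f_i=e(u_i)$. Completing the squares in (\ref{squares}),
\[
\sum_i\left(u_i-m+\frac{f_i}{2}\right)^2+qw\leq3rk^2+\frac{E^2}{4}\leq4rk^2,
\]
and the remaining assertions follow.
\end{proof}

Given a lottery, let $d(x)$ be the number of tickets containing $x$. Let $G$
be the graph joining two points when they share a ticket. Then $G$ has no
independent set of size $r+1$, and $|N[x]|\leq1+qd(x)$.

Select points $x_1,x_2,\dots$ as follows. As long as
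$V_1\cup\dots\cup V_{i-1}\neq V$, let $x_i$ be a point outside this union with
$d(x_i)$ smallest, and put
\[
V_i=N[x_i]\setminus(V_1\cup\dots\cup V_{i-1}).
\]
This is Faudree's greedy algorithm \cite{Fau}, run in the complement of $G$
with ticket counts in place of degrees. We estimate $\sum_xd(x)$ part by part,
as Bollob\'as and Nikiforov \cite{BN} do in their analysis of that algorithm.
We combine this with a count of private neighbors, in the manner of Fajtlowicz
\cite{Faj}.

When a partition of $V$ is given, a ticket is \emph{mixed} if it meets more
than one part.

\begin{theorem}
\label{structure}Let $n$ be large. For every lottery of size $L(n)$ there is a
partition $V=W_1\cup\dots\cup W_r$ such that:

\emph{(i)} each $W_i$ is a clique of $G$;

\emph{(ii)} the splitting $(|W_1|,\dots,|W_r|)$ is admissible;

\emph{(iii)} at most $8rk^2$ tickets are mixed.
\end{theorem}

\begin{proof}
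\emph{Proof of (i).} The selected points are independent, so the selection
stops after $s\leq r$ steps. Put $u_i=|V_i|$ and $\beta_i=d(x_i)$ for
$i\leq s$, and $u_i=\beta_i=0$ for $i>s$. Every $x\in V_i$ has
$d(x)\geq\beta_i$, so
\[
kP(n)\geq kL(n)=\sum_xd(x)=\sum_iu_i\beta_i+w,
\]
where $w$ is the sum of the nonnegative differences $d(x)-\beta_i$. Lemma
\ref{split} shows that $s=r$, $u_i=m+O(1)$, $w=O(1)$ and
\begin{equation}
\sum_i|N[x_i]|\leq\sum_i(1+q\beta_i)=n+E.\label{degsum}
\end{equation}
Moreover, every point has degree at most $m+O(1)$ in $G$.

Let $K_i\subset V_i$ be the set of points lying in $N[x_i]$ and in no other
$N[x_j]$. It is a clique, since two nonadjacent points of $K_i$ could replace
$x_i$ and give an independent set of size $r+1$. The sets $N[x_i]$ cover $V$,
so by (\ref{degsum}) at most $E$ points lie outside $K_1\cup\dots\cup K_r$.
Hence $|K_i|=m+O(1)$, and each point of $K_i$ has $O(1)$ neighbors outside
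$K_i$.

Let $y$ be one of the remaining points, and let $K_i$ be a clique in which it
has the most neighbors. In each other $K_j$ it has at most $m/2+O(1)$
neighbors. Suppose that $y$ is not adjacent to some $z\in K_i$. Then we can
extend $\{y,z\}$ greedily, by one point from each $K_j$ with $j\neq i$, to an
independent set of size $r+1$. So $y$ is adjacent to all of $K_i$, and has
only $O(1)$ neighbors outside $K_i$. Assign $y$ to $K_i$.

Let $W_i$ consist of $K_i$ and the points assigned to it. Two nonadjacent
points of $W_i$ could be extended in the same way, so $W_i$ is a clique.

\emph{Proof of (ii) and (iii).} Put $v_i=|W_i|$. For $x\in W_i$, let
$\varphi(x)$ be the sum of $|T\setminus W_i|$ over the tickets $T\ni x$. By
\emph{(i)} we have $qd(x)\geq v_i-1+\varphi(x)$, that is,
\begin{equation}
\varphi(x)\leq q\bigl(d(x)-b(v_i)\bigr)+e(v_i).\label{foreign}
\end{equation}
In particular $w_x:=d(x)-b(v_i)\geq0$. Lemma \ref{split}, with $u_i=v_i$,
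$\beta_i=b(v_i)$ and $w=\sum_xw_x$, gives \emph{(ii)} and $qw\leq4rk^2$.

If a ticket $T$ meets two parts $W_i$ and $W_j$, then
\[
|T\setminus W_i|+|T\setminus W_j|\geq k>E\geq e(v_i)+e(v_j).
\]
So by (\ref{foreign}) it contains a point $x$ with $w_x\geq1$. Such a point
lies in at most $\varphi(x)\leq2qw_x$ mixed tickets. Hence there are at most
$2qw\leq8rk^2$ mixed tickets.
\end{proof}

\section{The value of $L(n,k,p)$}\label{exact}

A \emph{pattern} consists of a partition $V=W_1\cup\dots\cup W_r$ whose sizes
$v_i=|W_i|$ form an admissible splitting, and a family $\mathcal F$ of at most
$8rk^2$ subsets of $V$ of size $k$. Let $\Lambda_i$ be the graph on $W_i$ of
the pairs covered by $\mathcal F$. Up to relabeling the points, there are
$O(1)$ patterns.

\begin{theorem}
\label{main}For all $k\geq3$, $p\geq2$ and large $n$,
\[
L(n,k,p)=\min\left\{|\mathcal F|+\sum_{i=1}^{r}S(v_i,\Lambda_i)
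+\bigl|\{i:(v_i,\Lambda_i)\text{ is singular}\}\bigr|\right\},
\]
where the minimum is over all patterns.
\end{theorem}

\begin{proof}
By Lemma \ref{cover}, the expression in braces equals
$|\mathcal F|+\sum_iC(v_i,\Lambda_i)$. For any pattern, this many tickets
suffice to cover all pairs inside the parts, and they form a lottery.
Conversely, take a smallest lottery with the partition of Theorem
\ref{structure}, and let $\mathcal F$ consist of its mixed tickets. This is a
pattern. The tickets contained in $W_i$ cover all its pairs outside
$\Lambda_i$, so there are at least $C(v_i,\Lambda_i)$ of them.
\end{proof}

\begin{corollary}
For all $k\geq3$ and $p\geq2$ there is a function $c(n)$ of period $rk(k-1)$
such that, for large $n$,
\[
L(n,k,p)=\frac{n}{rk}\left\lceil\frac{n-r}{k-1}\right\rceil+c(n).
\]
\end{corollary}

\begin{proof}
Adding $kq$ new points to each part is a bijection, up to relabeling, from the
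patterns for $n$ to those for $n+rkq$. In a part of size $v$ it preserves $e$
and $\eta$, and increases $vb$ by $k(v+qb+kq)$. So it preserves singularity
and increases $S(v,\Lambda)$ by $2v-1+e+kq$. Therefore
\[
L(n+rkq)-L(n)=2n-r+E+rkq.
\]
The main term of the corollary equals $n(n-r+E)/(rkq)$, and it satisfies the
same recurrence.
\end{proof}

\section{Tickets with at most six points}\label{small}

For the lower bounds in this section, fix a smallest lottery and the partition
of Theorem \ref{structure}. Call the nonempty intersections of a mixed ticket
with the parts its \emph{pieces}. We may assume that no piece is a single
point. Indeed, such a point covers no pair inside a part, and can be replaced
by a new point of another part met by the ticket. Each replacement lowers the
number of pieces and keeps every $W_i$ a clique.

By (\ref{foreign}), it follows that
\begin{equation}
d(x)\geq b(v_i)+1\quad\text{if $e(v_i)\leq1$ and $x\in W_i$ lies in a mixed
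ticket.}\label{pay}
\end{equation}
Let $\Lambda_i$ be the graph of pairs of $W_i$ covered by mixed tickets, and
put $D_i=\sum_{x\in W_i}d(x)$. Thus $kL(n)=\sum_iD_i$. We claim that
\begin{equation}
D_i\geq kS(v_i)-\rho(v_i)\ \text{ always},\qquad
D_i\geq kS(v_i)\ \text{ if }e(v_i)\leq1.\label{parts}
\end{equation}
The first bound holds because $d(x)\geq b(v_i)$. The second follows from
(\ref{pay}) if at least $k-1$ points of $W_i$ lie in mixed tickets. Otherwise
$\Lambda_i$ has maximum degree at most $q-2$. Then $\eta=0$, and at least
$S(v_i)$ tickets are contained in $W_i$.

\begin{theorem}
\label{good}Let $k\in\{3,4,6\}$ and $p\geq2$. For large $n$,
\[
L(n,k,p)=P(n)=\min\sum_{i=1}^{r}
\left\lceil\frac{v_i}{k}\left\lceil\frac{v_i-1}{k-1}\right\rceil\right\rceil,
\]
where the minimum is over admissible splittings. The same holds for any other
$k$ such that $x^2-x-1$ has no root modulo $k$, provided that $E\leq3$.
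\end{theorem}

\begin{proof}
The polynomial has no root modulo $3$, $4$ or $6$. So in all cases $C(v)=S(v)$
for large $v$, and it suffices to prove $L(n)\geq\sum_iS(v_i)$ for our
partition. By (\ref{parts}) and integrality, this holds if the sum of
$\rho(v_i)$ over the parts with $e(v_i)\geq2$ is less than $k$.

That is clear when there is at most one such part, as there is when $E\leq3$.
Since $E\leq k-2$, the only remaining case is $k=6$ and $E=4$, with two parts
having $e(v_i)=2$. By (\ref{rho}), each of them has
$\rho\equiv b(b+1)\pmod6$, so $\rho\in\{0,2\}$. The sum is then at most $4$.
\end{proof}

Now let $k=5$. By (\ref{rho}), if $e(v)=0$ then $\rho(v)\leq2$, and
$\rho(v)=1$ exactly when $v\equiv13\pmod{20}$. Call a part of size
$13$ modulo $20$ \emph{special}. For an admissible splitting, let $h$ be the
number of special parts. As $E\leq3$, at most one part has $e(v_j)\geq2$.
Define
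\[
g=\begin{cases}
\bigl\lceil(3h-\rho(v_j))/5\bigr\rceil&\text{if }e(v_j)=3\text{ for some }j,\\[2pt]
\bigl\lceil(2h-\lfloor\rho(v_j)/2\rfloor)/3\bigr\rceil&\text{if }e(v_j)=2\text{ for some }j,\\[2pt]
\lceil2h/3\rceil&\text{otherwise.}
\end{cases}
\]
Note that $g\geq0$.

\begin{theorem}
\label{five}For every $p\geq2$ and large $n$,
\[
L(n,5,p)=\min\left\{g+\sum_{i=1}^{r}S(v_i)\right\},
\]
where the minimum is over admissible splittings.
\end{theorem}

\begin{proof}
In part \emph{(a)} we construct a lottery of the stated size from each
admissible splitting, and in part \emph{(b)} we prove the lower bound.

\emph{(a)} By Lemma \ref{cover}, a special part of size $v$ needs only $S(v)$
further tickets once a triple, or two disjoint pairs, of its points are
covered. Any other part needs at most $S(v)$ tickets.

Suppose that $e(v_j)=3$. Take $h$ disjoint pairs in $W_j$, and join each to a
triple from a different special part. In $W_j$ this gives $\eta=2h$. Hence the
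number of tickets in excess of $\sum_iS(v_i)$ is
\[
h+\left\lceil\frac{-\rho(v_j)-2h}{5}\right\rceil=g.
\]

In the other cases, put $\mu=\lfloor\rho(v_j)/2\rfloor$ if $e(v_j)=2$ for some
$j$, and $\mu=0$ if there is no such $j$. Start $\mu$ tickets with disjoint
triples of $W_j$. This gives $\eta=3\mu$ there. Since $\rho(v_j)\geq2\mu$, the
part $W_j$ now needs at most $S(v_j)-\mu$ further tickets. Take also $g$ empty
tickets. Together, these $g+\mu$ tickets have room for $g$ triples and $g+\mu$
pairs, enough to serve
\[
g+\left\lfloor\frac{g+\mu}{2}\right\rfloor
=\left\lfloor\frac{3g+\mu}{2}\right\rfloor\geq h
\]
special parts. Fill the unused places arbitrarily. In total we use at most
$g+\sum_iS(v_i)$ tickets.

\emph{(b)} In our smallest lottery, the pieces of each mixed ticket are a
triple and a pair. Consider a part of size $v$ containing $t$ tickets, $n_2$
pieces of size $2$ and $n_3$ pieces of size $3$. Put
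\[
a=S(v)-t,\qquad u=n_2+2n_3.
\]
If the part is special and $u\leq1$, then its graph $\Lambda$ has at most one
edge, so $\eta=0$ and $(v,\Lambda)$ is singular. Therefore
\begin{equation}
u\geq2\quad\text{for a special part with }a=0.\label{two}
\end{equation}

Suppose first that $e(v_j)=3$, so that all other parts have $e=0$. We show
that a special part has $D\geq5S+3$, where $D=5t+2n_2+3n_3$. This is clear if
$a<0$, and follows from (\ref{two}) if $a=0$. If $a>0$, then $\eta>0$, so some
$\lambda_x\geq4$. At least five points of the part then lie in mixed tickets,
and (\ref{pay}) gives $D\geq vb+5=5S+4$. Using (\ref{parts}) for the other
parts, we obtain
\[
5L(n)\geq5\sum_iS(v_i)+3h-\rho(v_j),
\]
as required.

Suppose now that every part has $e\leq2$. Each mixed ticket contributes $3$ to
the sum of the numbers $u$, so $3L(n)$ is the sum of $3S-3a+u$ over the parts.
It is therefore enough to prove that
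\begin{equation}
u-3a\geq\begin{cases}
2&\text{if the part is special},\\
-\lfloor\rho/2\rfloor&\text{if }e=2,\\
0&\text{otherwise.}
\end{cases}\label{goal}
\end{equation}
For $a\leq0$ this is trivial or follows from (\ref{two}), so let $a\geq1$.
From $5t\geq vb-\eta$ we get $\eta\geq5a-\rho>0$. Also
$\lfloor(\lambda+e)/4\rfloor\leq\lambda/(4-e)$ for every $\lambda\geq0$, while
$\sum_x\lambda_x\leq3u$ and $\lambda_x\leq u$. Hence
\[
3u\geq(4-e)(5a-\rho)\qquad\text{and}\qquad u\geq4-e.
\]
If $e=0$, then $3u\geq20a-8\geq9a$, and for a special part
$3u\geq20a-4\geq9a+6$. If $e=1$, then $u\geq\max\{3,5a-4\}\geq3a$. If $e=2$,
then, since $2\rho\leq3\lfloor\rho/2\rfloor+3$ for $0\leq\rho\leq4$,
\[
3u\geq10a-2\rho\geq9a-3\lfloor\rho/2\rfloor-2.
\]
As $u$ is an integer, (\ref{goal}) holds in each case.
\end{proof}

\section{When disjoint coverings are not optimal}\label{fail}

Theorem \ref{five} shows that a mixed ticket can help several special parts at
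once. For large $k$ there is a second kind of saving, which does not require
$C(v)>S(v)$: the spare places in the tickets of several parts can replace a
whole ticket of another part.

\begin{theorem}
Let $k=5$ and $p=4$, or let $k\geq111$ and $p=\lfloor k/2\rfloor+1$. Then
$L(n)<P(n)$ for infinitely many $n$.
\end{theorem}

\begin{proof}
By (\ref{crude}) and Lemma \ref{split}, for large $n$ the minimum defining
$P(n)$ is attained at an admissible splitting.

\emph{(a)} Let $k=5$, $r=3$ and $n=3v$, where $v\equiv13\pmod{20}$ is large.
Theorem \ref{five} gives $L(n)\leq3S(v)+2$. Here $E=0$, so an admissible
splitting has $v_i=v+4j_i$ with $j_1+j_2+j_3=0$, and
\[
\sum_iv_ib(v_i)=15S(v)-3+4\sum_ij_i^2.
\]
Each part of size $v$ has $5C(v)=vb+6$. Thus $5\sum_iC(v_i)-15S(v)$ equals
$15$ if all $j_i$ vanish, and is at least $11$ if they are $-1,0,1$. In all
other cases $\sum_ij_i^2\geq6$, and it is at least $21$. Hence
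$P(n)\geq3S(v)+3$.

\emph{(b)} Let $k\geq111$ and $r=\lfloor k/2\rfloor$. Let $\gamma$ be the
largest integer with $\gamma(\gamma+1)<k$, and put $s=k-\gamma(\gamma+1)$.
Then $\gamma\geq10$ and $1\leq s\leq2\gamma+2$. For a large integer $a$ set
\[
b=ak-\gamma,\qquad v=1+qb,\qquad n=v+(r-1)(v-2).
\]
Thus $E=2(r-1)$. By (\ref{rho}), $\rho(v)=\gamma(\gamma+1)$ and
$\rho(v-2)=\gamma(\gamma-1)$. Put $M=S(v)+(r-1)S(v-2)$. We show that
$L(n)<M\leq P(n)$.

Take one part of size $v$ and $r-1$ parts of size $v-2$. In the first, let
$\Lambda$ consist of $s$ disjoint stars with $q$ edges each. Then $\eta=s$ and
$vb-\eta=k(S(v)-1)$. Also $\xi_x=1$ at the $sq$ leaves and $\xi_x=0$
elsewhere. So $(v,\Lambda)$ is not singular, and $C(v,\Lambda)=S(v)-1$.

Extend each edge of $\Lambda$ to a ticket by $k-2$ points from one of the
smaller parts. Choose these sets disjoint, with at most $\binom\gamma2$ of them
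in any part. This is possible because $q\geq110$ and $\gamma\geq10$ give
\[
(r-1)\binom\gamma2\geq\frac{(q-2)\gamma(\gamma-1)}{4}\geq(2\gamma+2)q\geq sq.
\]
A smaller part containing $t$ of these sets has $e=2$ and $\eta=t(k-2)$. Since
$2t\leq\rho(v-2)$, it needs at most $S(v-2)-t$ further tickets. Altogether,
$L(n)\leq M-1$.

In an admissible splitting, $v_i=1+q(b+j_i)-e_i$, where $e_i=e(v_i)$,
$\sum_ie_i=E$ and $\sum_ij_i=0$. Put $z_i=\gamma-j_i$, so that
$b(v_i)=ak-z_i$. By (\ref{rho}),
\[
S(v_i)=\Bigl[b^2+2bj_i-a(ak-2z_i-1+e_i)\Bigr]+j_i^2
-\left\lfloor\frac{z_i(z_i+1-e_i)}{k}\right\rfloor.
\]
The sum of the terms in square brackets does not depend on the splitting. For
$(v,v-2,\dots,v-2)$ the other terms vanish, so this sum is $M$. It remains to
see that the floor is at most $j_i^2$. If $z_i\geq0$, then
\[
z_i(z_i+1-e_i)\leq\gamma(\gamma+1)+(2\gamma+2)j_i^2<k(1+j_i^2).
\]
If $z_i<0$, then $|z_i|\leq j_i$ and
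\[
z_i(z_i+1-e_i)=|z_i|\bigl(|z_i|-1+e_i\bigr)\leq kz_i^2\leq kj_i^2.
\]
Hence $\sum_iC(v_i)\geq\sum_iS(v_i)\geq M$, and so $P(n)\geq M$.
\end{proof}

\end{document}
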